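\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On localization for hierarchical Schr\"{o}dinger type operators
with sparse potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the localization theorem of Bendikov, Grigor'yan and
Molchanov: a homogeneous hierarchical Laplacian perturbed by a sparse random
potential almost surely has pure point spectrum. The only estimate needed is
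deterministic. It comes from counting the distinct eigenvalues in a ball and
observing that the indicator function of the ball is nearly an eigenfunction.
The proof is self-contained and works under weaker hypotheses.

The same decomposition into balls yields the formula of these authors for the
essential spectrum. A refinement of the argument gives localization for much
denser potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

A hierarchical Laplacian is a norm limit of orthogonal sums of finite
matrices, and these matrices have very few distinct eigenvalues compared with
their size. A sparse potential preserves both features. We show that this is
enough to explain localization for sparse random potentials.

\subsection{The hierarchical Anderson model}

Hierarchical models originate with Dyson \cite{Dyson}, and their perturbations
by random potentials with Bovier \cite{Bovier}. For a potential which is random
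at every site, pure point spectrum was established by Molchanov
\cite{Molchanov} for the Cauchy distribution, by Kritchevski \cite{K1},
\cite{K2} for general distributions in low spectral dimension, and by von
Soosten and Warzel \cite{SW1} in every finite spectral dimension. Each of these
results requires the coefficients of the Laplacian to decay at some rate.
Summability of the coefficients alone is known to exclude absolutely continuous
spectrum \cite{SW2}.

Bendikov, Grigor'yan and Molchanov \cite{BGM} treat an \emph{arbitrary}
homogeneous hierarchical Laplacian $L$ on a countable ultrametric space
$(X,\dd)$, with a potential carried by a thin set of locations $I=\{a_i\}$:
\begin{equation}
H=L+V,\qquad V=-\sum_i\sigma_i\delta_{a_i}. \label{H}
\end{equation}
Here $\dd(x,y)$ is the number of points in the smallest ball containing the
distinct points $x$ and $y$. Let the $\sigma_i$ be i.i.d.\ with a bounded,
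compactly supported density. Suppose that $\dd(a_i,y)$ is eventually increasing
for some $y\in X$ and that, for some $0<r<1/3$,
\begin{equation}
\lim_{M\to\infty}\ \sup_{i\geq M}\sum_{j\geq M,\ j\neq i}\dd(a_i,a_j)^{-r}=0.
\label{BGMcond}
\end{equation}
Their \emph{localization theorem} \cite[Theorem 7.3]{BGM} states that $H$ then
has pure point spectrum almost surely. Its proof first locates the essential
spectrum by means of an infinite-rank Krein identity \cite[Theorem 6.5]{BGM}.
It then verifies the Simon--Wolff condition \cite{SimonWolff} with the help of
the Lusin--Privalov theorem, fractional moments \cite{AM}, a decoupling lemma
and an infinite system of inequalities in a weighted sequence space.

\subsection{Outline}

Section 2 fixes the notation and defines the truncations $H_n$ of $H$. Section
3 recalls, with a proof, the half of the Simon--Wolff criterion that we use. It
reduces localization to solving $(H-E)u=\delta_o$ in $l^2(X)$ for almost every
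$E$.

This equation is solved in Section 4, for every bounded sparse potential
(Theorem \ref{solve}). If a ball of $N$ points contains $k$ locations, then the
truncated operator has $O(k\log N)$ distinct eigenvalues in it, while $V$ maps
the normalized indicator of the ball to a vector of norm $O(\sqrt{k/N})$.
Neighborhoods of that width around the eigenvalues have total length
$O(k^{3/2}N^{-1/2}\log N)$, which is summable over the scales if $k=O(N^r)$ with
$r<1/3$. For nonzero energies which eventually avoid these neighborhoods, the
solutions of the truncated equations converge. In the same section we compute
the essential spectrum (Theorem \ref{ess}), although localization no longer
depends on it.

Section 5 deduces the localization theorem (Theorem \ref{loc}). Its whole proof
consists of Theorem \ref{SW}, Lemma \ref{count}, Theorem \ref{solve} and two
short concluding steps. Monotonicity of the distances, identical distribution
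and boundedness of the densities are not needed, and (\ref{BGMcond}) is
replaced by the convergence of one series. We end with a supplement (Theorem
\ref{dense}) which allows every $r\leq1$.

The scheme of truncating $H$, comparing consecutive resolvents and applying the
Borel--Cantelli lemma in the energy variable belongs to Molchanov
\cite{Molchanov} and Kritchevski \cite{K1}, and \cite{K1} is the closest
predecessor of our proof. What we add is the eigenvalue count together with
identity (\ref{quasi}). They give a bound which is uniform over the scales, so
that no rate of decay of the coefficients of $L$ is required.

\section{Preliminaries}

\subsection{Homogeneous ultrametric space}

As in \cite[Sections 4--7]{BGM}, $X$ is a countably infinite ultrametric space
with finite balls, on which the isometries act transitively. The balls
containing a given point $o$ form a chain
\[
\{o\}=B_0\subsetneq B_1\subsetneq B_2\subsetneq\cdots,\qquad \bigcup_nB_n=X.
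\]
The images of $B_n$ under isometries are the \emph{balls of rank $n$}. They
partition $X$, and each consists of the same number $N_n$ of points. A ball of
rank $n+1$ is a union of at least two balls of rank $n$, so
$N_{n+1}\geq2N_n$ and $N_n\geq2^n$. The distance is normalized as in the
Introduction. We work in $l^2(X)$ and regard $l^2(B_n)$ as a subspace of it. Put
\[
\varphi_n=N_n^{-1/2}1_{B_n}.
\]
The Lebesgue measure of a set $U\subset\mathbb{R}$ is written $|U|$.

\subsection{Homogeneous hierarchical Laplacian}

Let $P_n$ be the operator of averaging over the balls of rank $n$. These are
orthogonal projections, $P_0=1$, $P_jP_k=P_{\max(j,k)}$, and $P_n\to0$
strongly. A \emph{homogeneous hierarchical Laplacian} is an operator
\[
L=\sum_{n\geq1}c_n(1-P_n),\qquad c_n>0,\qquad\sum_{n\geq1}c_n<\infty.
\]
Set $\lambda_n=\sum_{j\geq n}c_j$. The space $l^2(X)$ is the orthogonal sum of
the infinite-dimensional subspaces $\Ran(P_{j-1}-P_j)$, $j\geq1$, on which
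$L=\lambda_j$. Hence
$\Spec(L)=\Spec_{ess}(L)=\{0,\lambda_1,\lambda_2,\dots\}$.

For a bounded real potential $V$ define the \emph{truncations}
\[
L_n=\lambda_1-\sum_{j=1}^nc_jP_j,\qquad H_n=L_n+V.
\]
Both leave $l^2(B)$ invariant for every ball $B$ of rank $n$. Directly from the
definition, $\Spec(L_n)=\{\lambda_1,\dots,\lambda_{n+1}\}$ and
\begin{equation}
H_n=H_{n-1}-c_nP_n,\qquad L_n\varphi_n=\lambda_{n+1}\varphi_n,\qquad
\|H-H_n\|\leq\lambda_{n+1}\to0. \label{trunc}
\end{equation}

\section{Rank one perturbations}

\paragraph{The Simon--Wolff criterion}
The following theorem is due to Simon and Wolff \cite{SimonWolff}. We include a
proof to keep the argument self-contained. Its first half is the usual spectral
averaging.

\begin{theorem}
\label{SW}Let $A$ be a bounded self-adjoint operator in a separable Hilbert
space, let $e$ be a unit vector, and let $\mu_\sigma$ be the spectral measure of
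$e$ for $A_\sigma=A-\sigma(\cdot,e)e$. If $e\in\Ran(A-E)$ for a.e.\
$E\in\mathbb{R}$, then $\mu_\sigma$ is pure point for a.e.\
$\sigma\in\mathbb{R}$.
\end{theorem}

\begin{proof}
Let $Z$ be a Borel null set outside which $e\in\Ran(A-E)$. For $\im z>0$ put
$F_\sigma(z)=((A_\sigma-z)^{-1}e,e)$. The resolvent identity gives
$F_\sigma=(1/F_0-\sigma)^{-1}$, and $\im(1/F_0)<0$, so that
$\int\im F_\sigma(z)\,d\sigma=\pi$. For an open set $U$, Stieltjes inversion
and Fatou's lemma yield
\[
\int\mu_\sigma(U)\,d\sigma\leq\liminf_{\varepsilon\downarrow0}\frac1\pi
\int_U\int\im F_\sigma(E+i\varepsilon)\,d\sigma\,dE=|U|.
\]
Therefore $\mu_\sigma(Z)=0$ for a.e.\ $\sigma$. Fix such a $\sigma$.

If $E\notin Z$ and $(A-E)u=e$, then $(A_\sigma-E)u=(1-\sigma(u,e))e$. So either
$E$ is one of the countably many eigenvalues of $A_\sigma$, or
$e=(A_\sigma-E)v$ for some $v$. In the second case the spectral theorem shows
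that, for any integer $M\geq\|v\|^2$, the point $E$ lies in
\[
T_M=\{E:\ \mu_\sigma(J)\leq M|J|^2\text{ for every interval }J\ni E\}.
\]
Divide any unit interval into $n$ equal parts. Those which meet $T_M$ have
total $\mu_\sigma$-measure at most $M/n$. Thus every $T_M$ is
$\mu_\sigma$-null, and $\mu_\sigma$ is carried by the eigenvalues of
$A_\sigma$.
\end{proof}

\section{Sparse potentials}

Nothing in this section is random. The potential $V$ is real, bounded and
vanishes outside a set $I\subset X$. We fix $o\in X$ and let $k_n$ be the number
of points of $I$ in the ball $B_n\ni o$.

\begin{lemma}
\label{count}The restriction of $H_n$ to $l^2(B_n)$ has at most $(n+1)(k_n+1)$
distinct eigenvalues.
\end{lemma}

\begin{proof}
The space
\[
W=\operatorname{span}\{P_j\delta_a:\ a\in I\cap B_n,\ 0\leq j\leq n\}
\]
has dimension at most $(n+1)k_n$. It is invariant under $P_1,\dots,P_n$ and
$V$, hence under $H_n$. Functions in $l^2(B_n)\ominus W$ vanish on $I$. On this
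invariant subspace $H_n$ therefore agrees with $L_n$, which has only $n+1$
distinct eigenvalues.
\end{proof}

\begin{theorem}
\label{solve}Suppose that $k_n\leq KN_n^r$ for all $n$, where $K>0$ and
$0<r<1/3$. Then for a.e.\ $E\in\mathbb{R}$ the equation $(H-E)u=\delta_o$ has a
solution $u\in l^2(X)$.
\end{theorem}

\begin{proof}
Put $\varepsilon_n=N_n^{(r-1)/2}$, so that
\[
\|V\varphi_n\|\leq\|V\|_\infty\sqrt{k_n/N_n}
\leq\sqrt K\,\|V\|_\infty\,\varepsilon_n.
\]
By Lemma \ref{count}, the $\varepsilon_n$-neighborhood of the spectrum of $H_n$
in $l^2(B_n)$ has measure at most $2(K+1)(n+1)N_n^{(3r-1)/2}$. This is summable,
because $3r<1$ and $N_n\geq2^n$. So almost every $E$ lies in only finitely many
of these neighborhoods. Fix such an $E\neq0$. For all large $n$ the inverse
$G_n$ of $H_n-E$ in $l^2(B_n)$ exists, $\|G_n\|\leq1/\varepsilon_n$, and
$\lambda_{n+1}\leq|E|/2$. From now on $n$ is large.

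By (\ref{trunc}), $(H_n-E)\varphi_n=(\lambda_{n+1}-E)\varphi_n+V\varphi_n$,
that is,
\begin{equation}
G_n\varphi_n=\frac{\varphi_n-G_nV\varphi_n}{\lambda_{n+1}-E}. \label{quasi}
\end{equation}
Consequently
\[
\|G_n\varphi_n\|\leq C:=\frac{2}{|E|}\left(1+\sqrt K\,\|V\|_\infty\right).
\]

Let $u_n=G_n\delta_o$. On $l^2(B_n)$ we have
$P_n=(\cdot,\varphi_n)\varphi_n$, so (\ref{trunc}) gives
$(H_n-E)u_{n-1}=\delta_o-c_n(u_{n-1},\varphi_n)\varphi_n$. Applying $G_n$, we
find
\begin{equation}
u_n-u_{n-1}=c_n(u_{n-1},\varphi_n)\,G_n\varphi_n. \label{rec}
\end{equation}
Thus $\|u_n-u_{n-1}\|\leq Cc_n\|u_{n-1}\|$. Since $\prod(1+Cc_n)<\infty$, the
norms $\|u_n\|$ are bounded, and the same inequality then shows that $u_n$
converges to some $u\in l^2(X)$. Letting $n\to\infty$ in
$(H_n-E)u_n=\delta_o$ gives $(H-E)u=\delta_o$.
\end{proof}

\paragraph{The essential spectrum}
The next theorem is not used later. It contains \cite[Theorem 6.5]{BGM}, where
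(\ref{BGMcond}) with $r=1$ is assumed in place of the weaker condition
(\ref{apart}). For $E\notin\Spec(L)$ write
$\mathcal{R}(E)=((L-E)^{-1}\delta_o,\delta_o)$.

\begin{theorem}
\label{ess}Let $H$ be given by (\ref{H}), with infinitely many locations and a
bounded real sequence $\{\sigma_i\}$ whose set of limit points is $\Sigma_*$. If
\begin{equation}
\lim_{M\to\infty}\ \inf_{j>i\geq M}\dd(a_i,a_j)=\infty, \label{apart}
\end{equation}
then
\[
\Spec_{ess}(H)=\Spec(L)\cup
\{E\notin\Spec(L):\ \sigma\mathcal{R}(E)=1\text{ for some }\sigma\in\Sigma_*\}.
\]
\end{theorem}

\begin{proof}
For $T=L$ or $T=L_n$ consider the compact set
\[
\mathfrak{S}(T)=\bigcup_{\sigma\in\Sigma_*}\Spec(T-\sigma\delta_o).
\]
Fix $n$ and let $Q(\sigma)$ be the restriction of $L_n-\sigma\delta_o$ to
$l^2(B_n)$. By (\ref{apart}), all but finitely many balls of rank $n$ contain at
most one location. The same holds in rank $n+1$, so infinitely many balls of
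rank $n$ contain none. Apart from finitely many blocks, $H_n$ is therefore
unitarily equivalent to the orthogonal sum of the matrices $Q(\sigma_i)$ and of
infinitely many copies of $Q(0)$. The eigenvalues of $Q(\sigma)$ are continuous
in $\sigma$, whence
\[
\Spec_{ess}(H_n)=\Spec Q(0)\cup\bigcup_{\sigma\in\Sigma_*}\Spec Q(\sigma)
=\mathfrak{S}(L_n).
\]
A self-adjoint perturbation moves the spectrum and the essential spectrum by at
most its norm in the Hausdorff metric. Letting $n\to\infty$, we obtain
$\Spec_{ess}(H)=\mathfrak{S}(L)$.

Finally, $\Spec(L-\sigma\delta_o)$ contains $\Spec_{ess}(L)=\Spec(L)$ by Weyl's
theorem. A point $E\notin\Spec(L)$ belongs to it exactly when the operator
$1-\sigma(\cdot,\delta_o)(L-E)^{-1}\delta_o$ is not invertible, that is, when
$\sigma\mathcal{R}(E)=1$.
\end{proof}

\section{Localization}

In this section $H$ is given by (\ref{H}), where the $\sigma_i$ are independent
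random variables with absolutely continuous distributions, and
$|\sigma_i|\leq\beta$ for some constant $\beta$.

\paragraph{The localization theorem}
The following statement contains \cite[Theorem 7.3]{BGM}.

\begin{theorem}
\label{loc}Suppose that, for some $o\in X$ and some $0<r<1/3$,
\begin{equation}
\sum_{a\in I,\ a\neq o}\dd(a,o)^{-r}<\infty. \label{cond}
\end{equation}
Then $H$ has pure point spectrum almost surely. In particular, this is so if
(\ref{BGMcond}) holds for some $0<r<1/3$.
\end{theorem}

\begin{proof}
Condition (\ref{BGMcond}) implies (\ref{cond}) with $o=a_M$ for large $M$.
Moreover, (\ref{cond}) holds for every $o$ once it holds for one, because
$\dd(a,o)=\dd(a,o')$ for all but finitely many $a$. If $S$ is the sum in
(\ref{cond}), then $k_n\leq1+SN_n^r$. So Theorem \ref{solve} applies at every
point $o$ and to every bounded potential carried by $I$.

\underline{Step I.} Let $\mu$ be the spectral measure of $\delta_{a_i}$ for
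$H$. Freeze all $\sigma_j$ with $j\neq i$, and let $A$ be the operator (\ref{H})
with $\sigma_i$ replaced by $0$. By Theorem \ref{solve},
$\delta_{a_i}\in\Ran(A-E)$ for a.e.\ $E$. By Theorem \ref{SW}, $\mu$ is pure
point for Lebesgue-a.e.\ value of $\sigma_i$. Independence, absolute continuity
and Fubini's theorem show that $\mu$ is pure point almost
surely.\footnote{This event is measurable. The moments of $\mu$ are continuous
functions of $(\sigma_j)$ in the product topology, so $\mu$ is a measurable
kernel. Hence $\mu(\{t\})$ is jointly measurable in $(\sigma_j)$ and $t$, and
the mass $\int1_{\{\mu(\{t\})=0\}}\,d\mu(t)$ of the continuous part is a random
variable.} Since $I$ is countable, almost surely all the vectors $\delta_a$,
$a\in I$, lie in the pure point subspace of $H$.

\underline{Step II.} Fix such a realization, and let $f$ belong to the
continuous subspace of $H$. Every $H^kf$ belongs to that subspace too, and so
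vanishes on $I$. By induction $H^kf=L^kf$ for all $k$. Hence $f$ has the same
spectral measure for $H$ as for $L$. This measure is continuous and is carried
by the countable set $\Spec(L)$. Therefore $f=0$.
\end{proof}

\begin{example}
\label{Dysonex}On the Dyson lattice $X=\{0,1,2,\dots\}$ the balls of rank $n$
are the sets $\{x:\ kp^n\leq x<(k+1)p^n\}$, where $p\geq2$ is an integer. Let
$I$ consist of the numbers $j^4$ and $j^4+1$, $j\geq1$. Since $\dd(x,0)>x$ for
$x\geq1$, condition (\ref{cond}) holds for $1/4<r<1/3$. On the other hand
(\ref{BGMcond}) fails for every $r$, because $\dd(j^4,j^4+1)=p$ whenever $p$
divides $j$.
\end{example}

\begin{remark}
The theorem carries over to non-discrete spaces such as $\mathbb{Q}_p$, for
potentials $-\sum\sigma_i1_{D_i}$ with distinct balls $D_i$ of one diameter, by
the splitting described in \cite[Section 3]{BGM}. On functions which are
constant on each ball of that diameter, $H$ is an operator of the form
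(\ref{H}). On functions supported by one such ball and having mean zero, $H$ is
$L$ plus a constant and has a basis of eigenfunctions.
\end{remark}

\paragraph{Denser sets of locations}
The exponent $1/3$ is the price of bounding $G_n$ by its operator norm. It can
be removed if Lemma \ref{count} is replaced by a weak type estimate, as in the
treatments of the non-sparse model in \cite{K1}, \cite{K2} and \cite{SW1}. The
bound on the norm in the next lemma is Molchanov's \cite{Molchanov}, see
\cite[Section 3]{K1}.

\begin{lemma}
\label{weak}Let $A$ be a Hermitian $N\times N$ matrix and
$0\neq w\in\mathbb{C}^N$. Put $F(E)=((A-E)^{-1}w,w)$ and
\[
Y(E)=\max\left\{\frac{|F(E)|}{\|w\|},\ \frac{\|(A-E)^{-1}w\|}{\sqrt N}\right\}.
\]
Then $|\{Y>t\}|\leq4\|w\|/t$ for all $t>0$.
\end{lemma}

\begin{proof}
Boole's identity \cite{Boole} states that, for finitely many real $E_j$ and
positive $p_j$, the set where $|\sum p_j/(E_j-E)|>s$ has measure
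$2s^{-1}\sum p_j$. Hence $|\{|F|>t\|w\|\}|=2\|w\|/t$. Next,
$F'(E)=\|(A-E)^{-1}w\|^2$, and $F$ takes each value at most $N$ times. So the
integral of $F'$ over $\{|F|\leq t\|w\|\}$ is at most $2Nt\|w\|$, and the part of
this set where $F'>Nt^2$ has measure at most $2\|w\|/t$.
\end{proof}

\begin{theorem}
\label{dense}The operator $H$ has pure point spectrum almost surely if
\begin{equation}
\sum_{n\geq1}\sqrt{k_n/N_n}\ c_n|\log c_n|<\infty. \label{logcond}
\end{equation}
\end{theorem}

\begin{proof}
Large balls around any two points coincide, so (\ref{logcond}) does not depend
on $o$. In view of Steps I and II above, it suffices to prove the conclusion of
Theorem \ref{solve} for every $V$ carried by $I$ with $|V|\leq\beta$.

Let $w_n=V\varphi_n$, so that $\|w_n\|\leq\beta\sqrt{k_n/N_n}\leq\beta$. Let
$Y_n$ be the function of Lemma \ref{weak} for $H_n$ in $l^2(B_n)$ and the vector
$w_n$, with $Y_n=0$ if $w_n=0$. As soon as $c_n<1$,
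\begin{gather*}
|\{Y_n>1/c_n\}|\leq4c_n\|w_n\|,\\
c_n\int\bigl(\min\{Y_n,1/c_n\}-1\bigr)^+dE
=c_n\int_1^{1/c_n}|\{Y_n>t\}|\,dt\leq4c_n|\log c_n|\,\|w_n\|.
\end{gather*}
Both right-hand sides are summable. It follows that $\sum c_nY_n(E)<\infty$ for
a.e.\ $E$. Fix such an $E\neq0$ for which all $G_n$ exist. Using (\ref{quasi})
twice, we get, for large $n$,
\[
(G_n\varphi_n,\varphi_n)=\frac1{\lambda_{n+1}-E}
-\frac{(w_n,\varphi_n)-(G_nw_n,w_n)}{(\lambda_{n+1}-E)^2}.
\]
This and (\ref{quasi}) show that $|(G_n\varphi_n,\varphi_n)|$ and
$N_n^{-1/2}\|G_n\varphi_n\|$ are both $O(1+Y_n(E))$.

Put $m_n=\sum_xu_n(x)$, where $u_n=G_n\delta_o$. Equation (\ref{rec}) and its
sum over $x$ read
\[
u_n-u_{n-1}=c_nm_{n-1}N_n^{-1/2}G_n\varphi_n,\qquad
m_n=m_{n-1}\bigl(1+c_n(G_n\varphi_n,\varphi_n)\bigr).
\]
By the second equation\footnote{We claim no novelty for this product formula. To
our recollection, a device of this kind is how \cite{SW1} extends Kritchevski's
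argument.} the sequence $m_n$ is bounded. By the first, $u_n$ converges in
$l^2(X)$, and its limit solves $(H-E)u=\delta_o$.
\end{proof}

\begin{example}
Condition (\ref{logcond}) holds for \emph{every} $L$ if (\ref{cond}) holds with
$r=1$. Indeed, in that case
\[
\sum_n\frac{k_n}{N_n}\leq2+2\sum_{a\in I,\ a\neq o}\frac1{\dd(a,o)}<\infty,
\qquad\sum_n(c_n\log c_n)^2<\infty,
\]
and the Cauchy--Schwarz inequality applies. Thus (\ref{BGMcond}) with any
$0<r\leq1$ implies localization. For the Dyson Laplacian, where
$c_n=(1-\kappa)\kappa^{n-1}$ with $0<\kappa<1$, condition (\ref{logcond}) holds
for \emph{every} set of locations $I$.
\end{example}

\end{document}
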